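\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Lat}{\mathbb L}
\newcommand{\h}{\mathfrak h}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[qKZB equations and the Gauss--Manin connection]
{The elliptic qKZB equations and the discrete Gauss--Manin connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we compute the cohomology that underlies the integral formulae
for solutions of Felder's elliptic quantum Knizhnik--Zamolodchikov--Bernard
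(qKZB) equations \cite{F},
\[
\Psi(z+p\delta_j)=K_j(z)\Psi(z),\qquad j=1,\dots,n .
\]
Here $\delta_j$ is the $j$th basis vector of $\C^n$, the function $\Psi$ also
depends on a dynamical variable $\lambda$, and $K_j$ is a product of elliptic
$R$-matrices and a shift of $\lambda$. For $sl_2$, Felder, Tarasov and
Varchenko \cite{FTV1} found an integrand that obeys these equations up to
$p$-differences in the integration variables. They thereby mapped the qKZB
connection to a discrete Gauss--Manin connection, so that each horizontal
family of cycles produces a solution.

Our main result, Theorem \ref{main}, says that this map is an isomorphism onto
the symmetric part of the top cohomology, and that all other cohomology
vanishes. More precisely, the whole space of integrands is a free module over
the group algebra of translations, with an explicit space of generators.
Hence \emph{every} solution, with no growth condition, comes from a
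\emph{unique} horizontal family of cycles. The step $p$ may be any complex
number outside an explicit countable set. For $sl_2$ with generic parameters
it may even be a point of finite order on the elliptic curve. To our knowledge
the theorem is new already for $sl_2$.

We prove it for an arbitrary symmetric quiver with arbitrary complex weights on
its arrows, and we construct the $R$-matrices in this generality. The class
contains the data of symmetrizable Kac--Moody algebras, including roots of
unity, of superalgebras such as $gl(M|N)$, and of toroidal $gl_1$. General
quivers are useful even for $sl_2$: they describe the non-symmetric part of the
cohomology and remove the zero weight condition on the integrand. In the same
generality we construct convergent hypergeometric solutions
(Theorem \ref{tint}) and show that they are complete (Theorem \ref{tcomp}).

The models for Theorem \ref{main} are the results of Schechtman and Varchenko
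\cite{SV} on the KZ equations and of Tarasov and Varchenko \cite{TV} on the
trigonometric qKZ equations for $sl_2$. In the elliptic $sl_2$ case, convergent
integrals and their monodromy were found in \cite{FTV2,MV}, and completeness
for one-dimensional integrals was studied in \cite{FV}. For $sl_N$, Konno gave
formal integral solutions \cite{K1}; they are conjectured in \cite{K2} to yield
fundamental solutions. Elliptic $R$-matrices for Nakajima varieties are due to
Aganagic and Okounkov \cite{AO}, and a shuffle formula for their stable
envelopes to Botta \cite{B}. Non-elliptic stable envelopes for symmetric
quivers appear in \cite{COZZ}.

Several of our tools are borrowed. The definition of $R$-matrices as transition
matrices and the argument of Lemma \ref{lshift} come from \cite{FTV1}. Our
function spaces are framed versions of elliptic shuffle algebras \cite{FO,YZ},
and the residue functionals are those of Negu\c t \cite{N}. The use of line
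bundles of degree zero to obtain an interpolation theorem follows Okounkov
\cite{O}. The resolution in Section \ref{sres} is modelled on the cellular
resolutions of \cite{BPS}, and Lemma \ref{lMB} is a variant of a continuation
theorem of Rains \cite{R}.

Section \ref{sqkzb} fixes the data and the equations, and Section \ref{sfun}
constructs the $R$-matrices. The main theorem is in Section \ref{sgm}.
Sections \ref{sint} and \ref{scomp} treat the convergent integrals.
Section \ref{sres} develops the partial fraction decomposition on which the
results rest, and supplies the proofs deferred to it.

We do not describe the cohomology at the excluded steps, where the theorem can
fail. Outside type $A$, we do not compare our $R$-matrices with those given by
other constructions.

\section{Quivers, $R$-matrices and qKZB equations}\label{sqkzb}

\subsection{Quivers}
Fix $\tau$ with $\im\tau>0$ and $\eta\in\C^\times$. Put $\Lat=\Z+\tau\Z$,
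$\Sigma=\C/\Lat$ and $\N=\Z_{\geq0}$. Let $\theta$ be the odd Jacobi theta
function. Its zeros are simple and form $\Lat$, and $\theta(t+c)/\theta(t)$ has
multipliers $1$ and $e^{-2\pi ic}$ under $t\to t+1$ and $t\to t+\tau$.
\emph{Generic} means outside a countable union of hypersurfaces.

Take a finite quiver with vertices $I\sqcup\{*_1,\dots,*_n\}$. We call the
$*_l$ \emph{markers}. Loops and multiple arrows are allowed, but no arrow has
markers at both ends. The quiver is \emph{symmetric}: there are as many arrows
$i\to j$ as $j\to i$. Each arrow carries a complex weight, and $c_{ij}$ is the
sum of the weights of the arrows $i\to j$. Let $G_0\subset\C$ be the group
generated by $1$ and all the weights. Each $i\in I$ is declared even or odd,
and tensor products obey the sign rule. For Lie algebras all vertices are even.

Choose a finite dimensional space $\h$ with a nondegenerate symmetric form,
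linearly independent $\alpha_i\in\h$ $(i\in I)$, and $\Lambda_l\in\h$ with
\[
2\eta(\alpha_i,\alpha_j)=c_{ij}+c_{ji},\qquad
2\eta(\alpha_i,\Lambda_l)=-c_{i*_l}-c_{*_li}.
\]
Put $Q=\sum\Z\alpha_i$ and $Q_+=\sum\N\alpha_i$.

\subsection{$R$-matrices}
We will attach to each marker a superspace
$V_l=\oplus_{\beta\in Q_+}V_l[\Lambda_l-\beta]$ with finite dimensional weight
spaces. To each pair of markers we will attach a meromorphic function
$R_{kl}(z,\lambda)$ on $\C\times\h$ with values in
$\operatorname{End}(V_k\otimes V_l)$. Writing $h^{(l)}$ for the weight in
$V_l$, we require the following.
\begin{enumerate}
\item[I.] $R_{kl}$ preserves the total weight.
\item[II.] The dynamical Yang--Baxter equation holds:
\begin{multline*}
R_{jk}(z,\lambda-2\eta h^{(l)})R_{jl}(z+z',\lambda)
R_{kl}(z',\lambda-2\eta h^{(j)})\\
=R_{kl}(z',\lambda)R_{jl}(z+z',\lambda-2\eta h^{(k)})R_{jk}(z,\lambda).
\end{multline*}
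\item[III.] $R_{kl}(z,\lambda)R_{lk}(-z,\lambda)=1$.
\end{enumerate}

\subsection{qKZB equations}
Let $V[0]$ be the zero weight space of $V=V_1\otimes\dots\otimes V_n$, and fix
$p\in\C$. On $V[0]$-valued functions of $\lambda$, let $R_{kl}(z)$ act as
multiplication by $R_{kl}(z,\lambda-2\eta\sum_{j<l,\,j\neq k}h^{(j)})$. Let
$\Gamma_j$ replace $\lambda$ by $\lambda-2\eta\nu$ in the component with
$h^{(j)}=\nu$. The qKZB equations are $\Psi(z+p\delta_j)=K_j(z)\Psi(z)$, where
\begin{multline*}
K_j(z)=R_{j,j-1}(z_j-z_{j-1}+p)\cdots R_{j1}(z_j-z_1+p)\\
\times\Gamma_j\,R_{jn}(z_j-z_n)\cdots R_{j,j+1}(z_j-z_{j+1}).
\end{multline*}

\section{Modules as function spaces}\label{sfun}

\subsection{A space of admissible functions}
Let $\beta=\sum m_i\alpha_i\in Q_+$. Take variables $t_1,\dots,t_m$, of which
$m_i$ are attached to the vertex $i$, and write $\beta_a=\alpha_i$ if $t_a$ is
attached to $i$. Put $A=\{1,\dots,m,*_1,\dots,*_n\}$ and $t_{*_l}=z_l$. Let $G$
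be the group generated by $G_0$ and $z_1,\dots,z_n$.

We make $A$ into a graph. For $a\neq b$, each arrow from the vertex of $a$ to
the vertex of $b$ gives an edge $e:a\to b$ with the same weight $\epsilon_e$.
We set
\[
\ell_e=t_b-t_a-\epsilon_e,\qquad
\zeta_{ab}=\prod_{e:a\to b}\frac{\theta(\ell_e)}{\theta(t_b-t_a)},\qquad
\psi_{la}=\frac{\zeta_{*_la}}{\zeta_{a*_l}}.
\]
A \emph{wheel} is a simple closed oriented path $C$ containing at most one
marker. Its weight is $\epsilon(C)=\sum_{e\in C}\epsilon_e$.

Let $w$ be a total ordering $\prec$ of $A$. An edge $a\to b$ is \emph{forward}
if $a\prec b$, and \emph{backward} otherwise. With $a,b$ running over
$1,\dots,m$, put
\begin{equation}\label{Zw}
Z_w=\prod_{a\prec b}\zeta_{ab}\prod_{*_l\prec a}\psi_{la}
=\pm\frac1\Delta\prod_{e\ \mathrm{forward}}\theta(\ell_e),
\end{equation}
where
$\Delta=\prod_{e:a\to b,\,a<b}\theta(t_b-t_a)\prod_{e:a\to *_l}\theta(\ell_e)$.

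\begin{definition}
Let $\J$ be the sheaf of $\mathcal O_{\C^m}$-modules generated by all $Z_w$.
Its sections are called \emph{admissible}. Let $\tilde F_\beta(z,\lambda)$ be
the space of admissible functions on $\C^m$ such that
\begin{equation}\label{mult}
f(t+\delta_a)=f(t),\qquad
f(t+\tau\delta_a)=e^{-2\pi i\left((\beta_a,\lambda)+\sum_{b=1}^mc_{ab}\right)}f(t).
\end{equation}
Here $c_{ab}$ refers to the vertices of $a$ and $b$. Let $F_\beta(z,\lambda)$
be the subspace of invariants of $S_\beta=\prod S_{m_i}$.
\end{definition}

To account for parities, each function is tacitly multiplied by a product
$\vartheta_1\cdots\vartheta_m$ of supercommuting symbols, where $\vartheta_a$
has the parity of the vertex of $t_a$. Thus invariant functions, which we call
\emph{symmetric}, are skew in the variables of each odd vertex.

We always take $\lambda$ to satisfy
\begin{equation}\label{reg}
(\alpha,\lambda)\notin G_0+\tau\Z\qquad\text{for all nonzero }\alpha\in Q_+ .
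\end{equation}
Genericity of $z$ will include the condition $z_k-z_l\notin G_0+\tau\Z+p\Z$ for
$k\neq l$. Say that $e$ \emph{vanishes} at $x\in\C^m$ if $\ell_e(x)\in\Lat$.
Up to a unit at $x$, the function $Z_w$ depends only on which vanishing edges
are forward. For generic $z$, no connected component of the graph of vanishing
edges contains two markers. So $\J$ is then generated by the $Z_w$ in which the
markers are consecutive.

Let $\J^-\subset\J$ be generated by the $Z_w$ for which the first element of
$w$ is not a marker. Let $\res_{x,w}$ be $(2\pi i)^{-m}$ times the integral
over a small torus $|t_a-x_a|=r_a$ whose radii decrease along $w$.

\begin{proposition}\label{pres}
\begin{enumerate}
\item[(i)] The support of $\J/\J^-$ is finite modulo $\Lat^m$ and has
representatives in $G^m$. Let $N=\oplus_x\J_x/\J^-_x$, the sum over such
representatives. The natural map $\Res:\tilde F_\beta(z,\lambda)\to N$ is
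bijective.
\item[(ii)] A germ $f\in\J_x$ lies in $\J_x^-$ if and only if
$\res_{x,w}(\phi f/Z_w)=0$ for all holomorphic germs $\phi$ and all $w$ in which
the markers come last.
\end{enumerate}
\end{proposition}

The proof is in Section \ref{sres}. We choose the set of representatives to be
$S_\beta$-invariant, so that $\Res$ is equivariant.

\subsection{Tensor products}
Let $F^l_\beta(\lambda)$ be the space obtained by keeping only the marker $*_l$
and putting $z_l=0$.

\begin{lemma}\label{lbasis}
There are functions $f_r(t,\lambda)$, with $\Delta f_r$ entire in $(t,\lambda)$,
which are admissible, symmetric and obey \eqref{mult} for every $\lambda\in\h$,
and which form a basis of $F^l_\beta(\lambda)$ for generic $\lambda$.
\end{lemma}

\begin{proof}
Multiplication by $\Delta\prod_a\theta(t_a)$ embeds $F_\beta^l(\lambda)$ in the
space of sections of an ample line bundle on $\Sigma^m$. These bundles are
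translates of one of them by vectors linear in $\lambda$, so their spaces of
sections have a basis entire in $\lambda$. By Krull's intersection theorem,
membership of a germ in an ideal is a set of linear conditions on its Taylor
coefficients. Hence $F_\beta^l(\lambda)$ is cut out by linear equations with
entire coefficients. Apply Cramer's rule to a maximal minor that is not
identically zero.
\end{proof}

Fix such functions. Let $V_l[\Lambda_l-\beta]$ have a basis $v_r$ of the same
parity as the $f_r$, and put $W_l=\sum_r v_rf_r$. Another choice changes what
follows by a gauge transformation. The \emph{weight function} is
\begin{equation}\label{W}
W(t,z,\lambda)=\sum_{J_1,\dots,J_n}U_{J_1,\dots,J_n}
\prod_{l=1}^nW_l\bigl(t_{J_l}-z_l,\lambda-2\eta(\nu_1+\dots+\nu_{l-1})\bigr).
\end{equation}
The sum is over all decompositions $\{1,\dots,m\}=J_1\sqcup\dots\sqcup J_n$, and
\[
\nu_l=\Lambda_l-\sum_{a\in J_l}\beta_a,\qquad
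U_{J_1,\dots,J_n}=\prod_{k<l}\prod_{b\in J_l}
\Bigl(\psi_{kb}\prod_{a\in J_k}\zeta_{ab}\Bigr).
\]
It takes values in $V[\sum\Lambda_l-\beta]$.

\begin{proposition}\label{ptens}
The coordinates of each term of \eqref{W} lie in $\tilde F_\beta(z,\lambda)$.
For generic $z$ and $\lambda$, the coordinates of $W$ form a basis of
$F_\beta(z,\lambda)$.
\end{proposition}

This too is proved in Section \ref{sres}.

\subsection{$R$-matrices}
Formula \eqref{W} can be written for any order of the markers, which we indicate
by a superscript. The space $F_\beta(z,\lambda)$ does not depend on this order.
Keeping two markers, we may therefore define $R_{kl}$, on each weight space, by
\begin{equation}\label{Rdef}
W^{(lk)}=R_{kl}(z_k-z_l,\lambda)\,W^{(kl)} .
\end{equation}

\begin{thm}\label{tR}
The $R_{kl}$ are meromorphic and obey I--III.
\end{thm}

\begin{proof}
Evaluating \eqref{Rdef} at suitable points $t$ and solving shows that $R_{kl}$
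is meromorphic. A common translation of $t$ and $z$ shows that it depends only
on $z_k-z_l$. If $k,l$ are neighbours in some order of all the markers, then
collecting the terms of \eqref{W} with given $J_k\cup J_l$ gives
\begin{equation}\label{exch}
W^{(\dots lk\dots)}=R_{kl}\Bigl(z_k-z_l,\lambda-2\eta\sum h^{(j)}\Bigr)
W^{(\dots kl\dots)},
\end{equation}
the sum being over the markers that precede both. Passing from $(jkl)$ to
$(lkj)$ in two ways gives II, and exchanging twice gives III.
\end{proof}

\subsection{Examples}\label{ssex}
1. For $sl_2$, take one even vertex with a loop of weight $2\eta$. Join it to
$*_l$ by one arrow in each direction, of weight $-\eta\Lambda_l$. Here we
identify $\lambda\in\h$ with the number $(\alpha,\lambda)$. The wheels have
weights
\begin{equation}\label{wheels}
2\eta r\quad(2\leq r\leq m),\qquad 2\eta(r-\Lambda_l)\quad(0\leq r<m).
\end{equation}
If none lies in $\Lat$ and $z$ is generic, some ordering makes all the edges
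vanishing at a given point backward. Admissibility then just means that
$\Delta f$ is holomorphic. Division by $\prod_{a<b}\zeta_{ab}$ turns
$\tilde F_\beta$ into the space $\tilde F^m$ of \cite{FTV1}. With
\[
W_l=v_m\prod_{a=1}^m
\frac{\theta(\lambda+2\eta m+t_a-\eta\Lambda_l)}{\theta(t_a-\eta\Lambda_l)}
\]
we recover their weight functions and $R$-matrices. If $\Lambda_l\in\N$ and
$\eta$ is generic, a wheel of weight zero makes this function inadmissible for
$m>\Lambda_l$, and we recover their finite dimensional modules.

\smallskip
2. For a symmetrizable Kac--Moody algebra, or for $gl(M|N)$, take one arrow
$i\to j$ of weight $\eta(\alpha_i,\alpha_j)$ for each ordered pair $i,j\in I$.
For toroidal $gl_1$, take three loops whose weights add up to zero. The
functions $\psi_{la}$ play the part of highest weights. In finite type, with
$\tau,\eta$ generic, Proposition \ref{pres} and the residue formula for
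$q$-characters in \cite{N} show that $V_l$ has the character of the simple
$U_q(\widehat{\mathfrak g})$-module whose highest weight has the same zeros and
poles as $\psi_{la}$. We use this only in the next example.

\smallskip
3. For $gl_N$, take an orthonormal basis $\varepsilon_0,\dots,\varepsilon_{N-1}$
and put $\alpha_i=\varepsilon_{i-1}-\varepsilon_i$, $\Lambda_l=\varepsilon_0$.
Join $*_l$ only to the vertex $1$, with
$\psi_{la}=\theta(t_a-z_l+2\eta)/\theta(t_a-z_l)$. Then $V_l=\C^N$, and the
poles and multipliers force the function of weight $\varepsilon_r$ to be a
multiple of
\[
f_r=\prod_{a=1}^r\frac{\theta(t_a-t_{a-1}+\lambda_{a-1}-\lambda_r+\eta+\eta\delta_{a1})}
{\theta(t_a-t_{a-1})},\qquad t_0=0 .
\]
Consider \eqref{Rdef} in weight $\varepsilon_r+\varepsilon_s$. If $r=0$, the
factors with $a\geq2$ cancel, and we get the fundamental $sl_2$ relation at
$\lambda_0-\lambda_s$. If $r,s>0$, divide by all $\zeta_{ab}$ with $a$ at the
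vertex $2$ and $b$ at the vertex $1$, and take residues at $z_k,z_l$ in the two
variables of the vertex $1$. Up to a common factor, the result is \eqref{Rdef}
for $gl_{N-1}$, with $z_k,z_l$ shifted by $\eta$. By induction, $R_{kl}$ is
Felder's $R$-matrix for $gl_N$.

\section{The Gauss--Manin connection}\label{sgm}

In Sections \ref{sgm}--\ref{scomp} we take $\beta=\sum\Lambda_l$, assumed to lie
in $Q_+$, and omit it from the notation.

\subsection{Cohomology and cycles}\label{ssgm}
Define operators on functions of $t$ and $z$ by
\begin{align*}
T_af&=f(t+p\delta_a,z)\prod_{l}\psi_{la}(t,z)
\prod_{b\neq a}\frac{\zeta_{ba}(t)}{\zeta_{ab}(t+p\delta_a)},\\
T_{*_l}f&=f(t,z+p\delta_l)\prod_a\psi_{la}(t,z+p\delta_l)^{-1},
\end{align*}
where $1\leq a,b\leq m$. They commute, because in a product of two of them the
factors involving both indices cancel. Write $T^k=\prod T_a^{k_a}$ for
$k\in\Z^A$.

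\begin{definition}
For given $z$, let $\E$ be the sheaf of $\mathcal O_{\C^m}$-modules generated by
all $T^kZ_w$, $k\in\Z^A$. Let $E(z,\lambda)$ be the space of its sections that
obey \eqref{mult}. For a coset $O$ of $2\eta(Q+\sum\Z\Lambda_l)$ in $\h$, put
\[
E(z)=\bigoplus_{\lambda\in O}E(z,\lambda),\qquad
\tilde F(z)=\bigoplus_{\lambda\in O}\tilde F(z,\lambda).
\]
\end{definition}

Since $\beta=\sum\Lambda_l$, the multipliers of $\zeta_{ab}$ and $\psi_{la}$
show that we have isomorphisms
\begin{align*}
T_a&:E(z,\lambda)\to E(z,\lambda+2\eta\beta_a),\\
T_{*_l}&:E(z+p\delta_l,\lambda)\to E(z,\lambda-2\eta\Lambda_l).
\end{align*}
In the notation of \cite{FTV1}, an element $f\in E(z,\lambda)$ stands for the
integrand
\[
\Phi\cdot\xi\Bigl(p\lambda+2\eta\sum\beta_at_a-2\eta\sum\Lambda_lz_l\Bigr)\,
f\prod_{a<b}\zeta_{ab}^{-1},
\]
and the $T$'s become translations by $p$. Keeping the summands of $E(z)$ apart
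amounts to treating their arbitrary function $\xi$ as an indeterminate.

Let $H^i(z)$ be the cohomology of $E(z)\otimes\bigwedge^\bullet\C^m$ with the
differential $\sum_a(T_a-1)\otimes(\delta_a\wedge\cdot)$. Thus
$H^m(z)=E(z)/DE(z)$, where $DE(z)=\sum_a(T_a-1)E(z)$. The maps induced by the
$T_{*_l}$ form the \emph{Gauss--Manin connection}. A \emph{cycle} is a linear
form on $E(z)$ invariant under $T_1,\dots,T_m$ and $S_\beta$. A family of cycles
is \emph{horizontal} if $\gamma(z+p\delta_l)=\gamma(z)\circ T_{*_l}$ for all $l$.

\begin{thm}\label{main}
Let $z$ and $O$ be generic, and suppose that
\begin{equation}\label{nonres}
\epsilon(C)+kp\notin\Lat\qquad\text{for all wheels $C$ and all integers }k\geq1 .
\end{equation}
\begin{enumerate}
\item[(i)] $E(z)=\bigoplus_{k\in\Z^m}T^k\tilde F(z)$.
\item[(ii)] $H^i(z)=0$ for $i<m$, and $\tilde F(z)\to H^m(z)$ is an isomorphism.
\item[(iii)] The coordinates of the $W(t,z,\lambda)$, $\lambda\in O$, form a basis
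of $H^m(z)^{S_\beta}$. In this basis the Gauss--Manin connection is the qKZB
connection: $T_{*_j}W=K_j(z)W$.
\item[(iv)] For $p\neq0$, the formula $\Psi(z,\lambda)=\gamma(z)(W(t,z,\lambda))$
is a bijection from the horizontal families of cycles over $z+p\Z^n$ onto the
set of all solutions of the qKZB equations on $(z+p\Z^n)\times O$.
\end{enumerate}
\end{thm}

In particular, (iv) applies to every meromorphic solution, on each generic orbit.

\subsection{Proof of Theorem \ref{main}}
Part (i) is proved in Section \ref{sres}. It says that $E(z)$ is a free module
over $\C[T_1^{\pm1},\dots,T_m^{\pm1}]$. Our complex is the Koszul complex of the
regular sequence $T_a-1$, so (ii) follows. Proposition \ref{ptens} then gives the
first claim of (iii). The second is the following lemma, which does not need
\eqref{nonres}.

\begin{lemma}\label{lshift}
$T_{*_j}W\equiv K_j(z)W$ modulo $DE(z)\otimes V[0]$.
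\end{lemma}

\begin{proof}
Let $W^{\mathrm{first}}$ and $W^{\mathrm{last}}$ be the weight functions with
$*_j$ moved to the first and to the last place. Let $\widehat W$ be the one with
$*_j$ omitted. The terms of $W^{\mathrm{first}}$ with $J_j=J$ and $\nu_j=\nu$ add
up to
\[
W_j(t_J-z_j,\lambda)\,\widehat W(t_{J^c},z,\lambda-2\eta\nu)
\prod_{b\notin J}\Bigl(\psi_{jb}\prod_{a\in J}\zeta_{ab}\Bigr).
\]
The operator $T_{*_j}\prod_{a\in J}T_a$ leaves the first two factors unchanged
and replaces the last by
$\prod_{a\in J}(\prod_{l\neq j}\psi_{la}\prod_{b\notin J}\zeta_{ba})$. As
$\widehat W$ has weight $-\nu$, the result is the corresponding part of
$W^{\mathrm{last}}(t,z,\lambda-2\eta\nu)$. Hence
$T_{*_j}W^{\mathrm{first}}\equiv\Gamma_jW^{\mathrm{last}}$. By \eqref{exch},
\[
W=R_{j,j-1}\cdots R_{j1}W^{\mathrm{first}},\qquad
W^{\mathrm{last}}=R_{jn}\cdots R_{j,j+1}W,
\]
and the lemma follows.
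\end{proof}

By (iii), a cycle is the same thing as an arbitrary collection of vectors
$\gamma(z)(W(t,z,\lambda))\in V[0]$, $\lambda\in O$. The cycles
$\gamma(z+p\delta_j)$ and $\gamma(z)\circ T_{*_j}$ correspond to
$\Psi(z+p\delta_j)$ and $K_j(z)\Psi(z)$. This proves (iv).

\subsection{Remarks}
1. Suppose that no wheel has weight in $\Lat+p\Z$. Then $E(z,\lambda)$ consists
of \emph{all} functions obeying \eqref{mult} for which
$f\Delta\prod_e\prod_{k=1}^K\theta(\ell_e-kp)$ is entire for some $K$. Indeed,
at any point $x$ the edges with $\ell_e(x)\in\Lat+p\Z$ form an acyclic graph, so
in formula \eqref{Zxi} below we can make $\xi_e<-K$ on all of them. By
\eqref{wheels}, this covers $sl_2$ with generic parameters and $p$ of finite
order in $\Sigma$. If some wheel has weight zero, such $p$ are excluded by
\eqref{nonres}.

\smallskip
2. Condition \eqref{nonres} cannot be omitted. Take $sl_2$, $m=1$ and
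$2\eta\Lambda_1=p\notin\Lat$. If $f$ is the coordinate of $W_1(t-z_1,\lambda)$,
the pole of $f(t+p)$ cancels against the zero of $\psi_{11}$. So $T_1f-f$ is a
nonzero element of $\tilde F(z)\cap DE(z)$.

\smallskip
3. The operators $T_a$ make sense for any $\beta$. Regard the graph $A$ as a new
quiver, with one variable at each unmarked vertex, and add a loop at each such
vertex. The loops do not affect $Z_w$ or $T_a$, and their weights and the
$\Lambda_l$ can be chosen so that the new total weight is zero. The group
$S_\beta$ is now trivial. So Theorem \ref{main} also identifies the whole
Gauss--Manin connection, with generic multipliers and without symmetry or zero
weight conditions, with a qKZB connection.

\section{Solutions of the qKZB equations}\label{sint}

In this section and the next, $\im p>0$, and instead of \eqref{nonres} we assume
\begin{equation}\label{star}
G_0\cap(\N\tau+\N p)=\{0\}.
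\end{equation}
This holds for generic $\tau,p$, and for all $\tau,p$ if the weights are real.
A prime marks the objects obtained by interchanging $\tau$ and $p$.
\emph{Periodic} means $1$-periodic in each $t_a$.

\subsection{Contours}
Let $\A$ be a countable family of functions $y=c_ye^{2\pi i\chi_y(t)}$, where
the $\chi_y$ lie in a finite set of nonzero integral linear forms and
$\sum|c_y|<\infty$. Let $M(\A)$ be the space of functions
$H/\prod_{y\in\A}(1-y)$ with $H$ entire and periodic. A \emph{circuit} is a
relation $\sum k_y\chi_y=0$ with coprime $k_y\in\N$ and minimal nonempty
support. Its \emph{value} is the constant $\prod y^{k_y}$.

Call $\A$ \emph{tame} if all values have modulus less than $1$. By Farkas'
lemma, this means that all $|y|<1$ on some torus $i\rho+\R^m/\Z^m$. Such $\rho$
form a convex set, so the integral of an element of $M(\A)$ over the torus does
not depend on $\rho$.

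\begin{lemma}\label{lMB}
If no circuit has value $1$, there is a unique linear form $\oint$ on $M(\A)$
that equals the torus integral on $M(\mathcal B)$ for every tame
$\mathcal B\subset\A$. Suppose that $H$ and the $c_y$ are holomorphic in
parameters, with $\sum|c_y|$ locally uniformly convergent. Then $\oint$ locally
becomes holomorphic after multiplication by a finite product of factors
$1-(\text{value})$, which does not depend on $H$.
\end{lemma}

\begin{proof}
Only finitely many circuits have a value $c$ with $|c|\geq1$. For each of them,
$1-c=1-\prod y^{k_y}$ lies in the ideal generated by the $1-y$ of its support.
Multiplying by $(1-c)/(1-c)$, we split a function into terms each of which lacks
one of these denominators. After finitely many steps all terms belong to tame
families. This proves uniqueness.

For existence, let $I_H(s)$ be the integral of $H/\prod(1-sy)$ over $\R^m/\Z^m$,
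for small $s$. Carry out the splitting uniformly for $|s|\leq2$, and locally
uniformly in the parameters. It continues $I_H$ meromorphically to $|s|<2$,
regularly at $s=1$, with the stated dependence on parameters. This remains true
if $H$ depends holomorphically on $s$. Put $\oint=I_H(1)$.

Let $\mathcal B$ be tame, $P_s=\prod_{y\notin\mathcal B}(1-sy)$ and $H=H_0P_1$.
Since $P_1-P_s$ is divisible by $1-s$, we may replace $H$ by $H_0P_s$ without
changing the value at $s=1$. The new integrand is $H_0/\prod_{\mathcal B}(1-sy)$,
and one torus serves for all $|s|\leq1$.
\end{proof}

By uniqueness, $\oint$ is compatible with passing to subfamilies, and with
translating a function together with its family.

\subsection{Integral representations for solutions}
The elliptic gamma function
\[
\Gamma(x)=\prod_{j,k\geq0}
\frac{1-e^{2\pi i((j+1)\tau+(k+1)p-x)}}{1-e^{2\pi i(j\tau+kp+x)}}
\]
is symmetric in $\tau,p$. It obeys
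$\Gamma(x+p)=\mathrm{const}\cdot e^{\pi ix}\theta(x)\Gamma(x)$ and
$\Gamma(x)\Gamma(\tau+p-x)=1$. With $1\leq a,b\leq m$, put
\[
\Omega=\prod_{e:a\to b}\frac{\Gamma(\ell_e)}{\Gamma(t_b-t_a)}
\prod_{e:*_l\to a}\Gamma(\ell_e)\prod_{e:a\to *_l}\Gamma(-\ell_e)^{-1}.
\]
Write $\doteq$ for equality up to the exponential of an affine function. Let
$w(e)$ be $1$ if $e$ is forward in $w$, and $0$ otherwise. Then
$\Omega\doteq\Delta\Delta'\prod_e\Gamma(\ell_e)$, so by \eqref{Zw},
\begin{equation}\label{OZZ}
\Omega Z_wZ'_{\tilde w}\doteq\prod_e\Gamma\bigl(\ell_e+w(e)p+\tilde w(e)\tau\bigr).
\end{equation}

Let $\A_w$ be the family of the $e^{2\pi i(\ell_e+j\tau+kp)}$ with $j\geq0$ and
$k\geq w(e)$. Its circuits come from wheels and from oriented paths between two
different markers. Every wheel has a forward edge, so by \eqref{star} a circuit
of the first kind does not have value $1$. One of the second kind has value $1$
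only on hyperplanes $z_k-z_l=\mathrm{const}$, which we avoid.

Let $f$ and $g$ be periodic sections of $\J$ and $\J'$. By Cartan's Theorem B on
$(\C/\Z)^m$, we can write $f=\sum f_wZ_w$ and $g=\sum g_{\tilde w}Z'_{\tilde w}$
with entire periodic coefficients. Put
\begin{equation}\label{pair}
\langle f,g\rangle=\sum_w\oint\Omega f_wZ_w\,g
=\sum_{\tilde w}\oint\Omega f\,g_{\tilde w}Z'_{\tilde w},
\end{equation}
using the families $\A_w$ in the first sum and $\A'_{\tilde w}$ in the second.
By \eqref{OZZ}, both sums expand into the same double sum, with the families
$\A_w\cap\A'_{\tilde w}$. So they are equal and independent of both
decompositions.

Define a function with values in $V[0]\otimes V'[0]$, and diagonal matrices, by
\begin{gather*}
u(z,\lambda,\mu)=e^{-\pi i(\lambda,\mu)/\eta}
\bigl\langle W(t,z,\lambda),W'(t,z,\mu)\bigr\rangle,\\
D_j(\mu)=\exp2\pi i\Bigl[\eta\Bigl(\Lambda_j,\sum_{l>j}\Lambda_l-\sum_{l<j}\Lambda_l\Bigr)
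-\Bigl(h^{(j)},\mu-\eta h^{(j)}-2\eta\sum_{l<j}h^{(l)}\Bigr)\Bigr].
\end{gather*}

\begin{thm}\label{tint}
The function $u$ is meromorphic on $\C^n\times\h\times\h$, with poles only on
hyperplanes $z_k-z_l=\mathrm{const}$. It obeys
\begin{align*}
u(z+p\delta_j)&=K_j(z)\otimes D_j(\mu)\,u(z),\\
u(z+\tau\delta_j)&=D_j(\lambda)\otimes K'_j(z)\,u(z),
\end{align*}
where $K_j$ acts on $\lambda$ and $K_j'$ on $\mu$.
\end{thm}

For each $\mu$, the components of $(1\otimes\prod_jD_j(\mu)^{-z_j/p})u$ in the
second factor thus solve the qKZB equations. We call them \emph{hypergeometric
solutions}. The second system describes their monodromy, as in \cite{FTV2}.

\begin{proof}
For fixed $\lambda$, decompose the coordinates of each $W_l$. By \eqref{W}, this
decomposes $W$ with coefficients entire in $(t,z)$. Lemma \ref{lMB} gives the
claimed dependence on $(z,\mu)$, with denominators independent of $\lambda$. The
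second sum in \eqref{pair} shows that $u$ is entire in $\lambda$. Hartogs'
theorem gives the first assertion.

The functional equation of $\Gamma$ and the multipliers of the factors of $W'$
give, for any function $f$,
\begin{align*}
(\Omega fW')(t+p\delta_a,z)&=e^{-2\pi i(\beta_a,\mu)}\,\Omega\,(T_af)\,W',\\
(\Omega fW')(t,z+p\delta_j)&=e^{2\pi i(\Lambda_j,\mu)}\,\Omega\,(T_{*_j}f)\,D_j(\mu)W'.
\end{align*}
Now repeat the proof of Lemma \ref{lshift} for each term $f_wZ_w$ of the
decomposed $W^{\mathrm{first}}$. The set $J\cup\{*_j\}$ is an initial segment of
$w$. The matching term of $W^{\mathrm{last}}$ belongs to the ordering $w_1$ in
which this segment is moved to the end. Translating $z_j$ and $t_J$ by $p$
carries $\ell_e+w(e)p$ to $\ell_e+w_1(e)p$, and hence $\A_w$ to $\A_{w_1}$. So
the two integrals agree up to the factor $e^{2\pi i(\nu,\mu)}D_j(\mu)$. The
scalar part of this factor turns $e^{-\pi i(\lambda,\mu)/\eta}$ into its value at
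$\lambda-2\eta\nu$. This proves the first system. The second follows from the
symmetry of \eqref{pair}.
\end{proof}

\section{Completeness of hypergeometric solutions}\label{scomp}

\begin{thm}\label{tcomp}
Assume \eqref{star}, and let $z$ and $O$ be generic.
\begin{enumerate}
\item[(i)] For $\lambda\in O$, the matrix $u(z,\lambda,\mu)$ is square, and its
determinant is not identically zero in $\mu$.
\item[(ii)] Any solution of the qKZB equations on $(z+p\Z^n)\times O$ agrees, on
any given finite subset, with a linear combination of hypergeometric solutions.
\end{enumerate}
\end{thm}

The proof uses asymptotics in $\mu$. For generic $z$, condition \eqref{star}
holds with $G$ in place of $G_0$. In particular, $N$ and $N'$ are sums over
points of $G^m/\Z^m$, and $\Res$ is defined on all periodic admissible functions.

Consider sequences indexed by $r\in\N$ which, for each $\varepsilon>0$, equal a
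finite sum $\sum P_\kappa(r)\kappa^r$ up to $O(\varepsilon^r)$. Here the
$P_\kappa$ are polynomials and $\kappa\in\exp2\pi i(G+\N\tau+\N p)$. The
$P_\kappa$ with $|\kappa|>\varepsilon$ are uniquely determined. We require that
only finitely many $\kappa\in\exp2\pi iG$ occur, and call the sum of their terms
the \emph{leading part}. These sequences form a ring, and by \eqref{star} taking
the leading part is a ring homomorphism.

Let $\omega\in\h$ be such that all $(\omega,\alpha_i)$ are positive integers, and
put $\Pi=\exp2\pi i\sum_a(\omega,\beta_a)t_a$. Then
$\Pi^rF'(z,\mu)=F'(z,\mu-rp\omega)$.

\begin{lemma}\label{llead}
There is a nondegenerate $S_\beta$-invariant pairing $B:N\times N'\to\C$ such that
$\langle f,\Pi^rg\rangle$ belongs to this ring and has leading part
$B(\Res f,\Pi^r\Res g)$.
\end{lemma}

\begin{proof}
Write $f=\sum f_wZ_w$ using only orderings with consecutive markers. Fix $w$ and
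put $\Theta=\Omega f_wZ_wg$. The generating function of $\oint\Theta\Pi^r$ is
$\oint\Theta/(1-s\Pi)$, taken for the family $\A_w\cup\{s\Pi\}$. A circuit
containing $s\Pi$ is a flow with a source at every variable. By minimality, the
rest of its support is a \emph{tree}: a set of $m$ members of $\A_w$ whose edges
lead from every variable to a marker. Its value is $s\prod c_y^{k_y}$, with all
$k_y>0$. By Lemma \ref{lMB}, the generating function is meromorphic in $s\in\C$,
with poles only where such a value is $1$. This gives the expansion.

Call $y\in\A_w$ \emph{leading} if $j=k=0$. Its edge is then backward. Only trees
of leading members can contribute to the leading part, and there are finitely many
of them. There are none if $w$ begins with a variable. So suppose that the markers
come first. On each such tree the equations $y=1$ define one point of $G^m/\Z^m$.
Let $Y$ be the set of these points.

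Write $\Theta=H/\prod_{\mathrm{leading}}(1-y)$, where $H$ is holomorphic near $Y$.
Define $\Theta_0$ by replacing $H$ with a trigonometric polynomial having the same
jets of high order on $Y$. We claim that $\Theta-\Theta_0$ contributes nothing to
the leading part. The members of a tree are coordinates on $(\C/\Z)^m$. So an
entire periodic function vanishing to order $K$ on $Y$ is a combination of the
$1-y$ of any given leading tree, with coefficients vanishing to order $K-1$ on
$Y$. We can therefore cancel leading denominators of $\Theta-\Theta_0$ until no
term contains a leading tree. This proves the claim.

The leading members form a tame family: take $\im t_a$ very negative and rapidly
decreasing along $w$. For large $r$, move the contours in $\oint\Theta_0\Pi^r$ to
$+i\infty$, one after another in the order $w$. Each variable meets only the poles
of edges that go from it to markers or to earlier variables. Hence the leading
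part of $\langle f,\Pi^rg\rangle$ is
\begin{equation}\label{lead}
(2\pi i)^m\sum_w\sum_{x\in G^m/\Z^m}
\res_{x,\bar w}\bigl(\Omega Z_wZ'_{\bar w}\cdot f_w\,\Pi^rg/Z'_{\bar w}\bigr).
\end{equation}
Here $w$ runs over the orderings with the markers first, $\bar w$ is the reverse
ordering, and only the points of $Y$ contribute.

By \eqref{OZZ}, $\Omega Z_wZ'_{\bar w}$ is a product of factors $\Gamma(\ell_e+p)$
and $\Gamma(\ell_e+\tau)$, up to an exponential. By \eqref{star} it is a unit at
every point of $G^m$. Proposition \ref{pres}(ii) now shows that \eqref{lead}
depends on $g$ only through $\Pi^r\Res g$. By symmetry it depends on $f$ only
through $\Res f$. Its value at $r=0$ defines $B$. The jets of the $f_w$ at finitely
many points can be prescribed arbitrarily. So, by Proposition \ref{pres}(ii) again,
$B$ has no kernel in $N'$, and by symmetry it has none in $N$. It is invariant
because $\Pi$ and \eqref{pair} are.
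\end{proof}

\begin{proof}[Proof of Theorem \ref{tcomp}]
The pairing $B$ remains nondegenerate on the symmetric parts, which are
$\Res F(z,\lambda)$ and $\Res F'(z,\mu)$ for generic $\mu$. Take bases $f_i$ and
$g_j$ of $F(z,\lambda)$ and $F'(z,\mu)$. The sequence
$\det\langle f_i,\Pi^rg_j\rangle$ has the nonzero leading part
$\det B(\Res f_i,\Pi^r\Res g_j)$. So $\det u(z,\lambda,\mu-rp\omega)\neq0$ for
some $r$, which proves (i).

On a finite set, a solution is determined by its values at the single point $z$
and finitely many $\lambda$. For (ii) it thus suffices to rule out a relation
\[
\sum_\lambda e^{-\pi i(\lambda,\mu)/\eta}\langle f_\lambda,g\rangle=0
\qquad\text{for all generic $\mu$ and all }g\in F'(z,\mu),
\]
where the sum is finite and nonempty and $0\neq f_\lambda\in F(z,\lambda)$.

The space $F'(z,\mu)$ is unchanged when $\mu$ is translated by the group of vectors
having integral products with all $\alpha_i$. The characters
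$e^{-\pi i(\lambda,\cdot)/\eta}$ of this group distinguish the classes of $\lambda$
modulo $2\eta Q$. Finitely many classes are already distinguished on a countable
subgroup, whose translations keep $\mu$ generic. By independence of characters we
may assume that all $\lambda$ have the form $\lambda_0+2\eta d$ with $d\in Q$.

Choose $\omega$ and $\lambda_0$ so that $d=0$ occurs and $(d,\omega)>0$ for all
other $d$ that occur. Applied to $\Pi^rg$, the relation reads
\[
\sum_de^{-2\pi i(d,\mu)}e^{2\pi irp(d,\omega)}
\langle f_{\lambda_0+2\eta d},\Pi^rg\rangle=0 .
\]
Only $d=0$ contributes to the leading part. So $B(\Res f_{\lambda_0},\Res g)=0$
for all $g$, and $f_{\lambda_0}=0$, a contradiction.
\end{proof}

\section{Partial fractions and residues}\label{sres}

We now prove Theorem \ref{main}(i) and Propositions \ref{pres} and \ref{ptens}.
All three come from one resolution, applied to three different polyhedra. Except
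where $E(z)$ occurs, $\beta\in Q_+$ is arbitrary.

\subsection{A cellular resolution}
For $\xi\in\R^A$ and $e:a\to b$, put $\xi_e=\xi_b-\xi_a$. Call $\xi$ \emph{free} if
no two of its coordinates differ by an integer. A free point has an integer part
$k\in\Z^A$, and its fractional parts define an ordering $w$. Put $Z_\xi=T^kZ_w$.

Define $(x)_k$ for $k\in\Z$ by $(x)_0=1$ and $(x)_{k+1}=\theta(x+kp)(x)_k$. The
formulae of \ref{ssgm} say that $\Delta T^k\Delta^{-1}$ is the translation by $pk$
followed by multiplication by $\pm\prod_e(\ell_e)_{k_e}$. Therefore
\begin{equation}\label{Zxi}
Z_\xi=\pm\frac1\Delta\prod_e(\ell_e)_{\lceil\xi_e\rceil},\qquad
\frac{Z_\xi}{Z_{\tilde\xi}}=\pm\prod_{e}\prod_{k\in\Z}
\theta(\ell_e+kp)^{[\xi_e>k]-[\tilde\xi_e>k]},
\end{equation}
where a bracket is $1$ if the inequality holds and $0$ otherwise. Pairing opposite
edges shows that $Z_\xi$ is a product of ratios $\pm\theta(y+c)/\theta(y)$ with
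$c\in G_0$.

For any $\xi\in\R^A$, let $\J_\xi$ be generated by the $Z_{\tilde\xi}$ with
$\tilde\xi$ free and close to $\xi$. Thus $\J_0=\J$ and $\sum_\xi\J_\xi=\E$.
Imposing \eqref{mult} turns all these sheaves into sheaves on $\Sigma^m$, which we
denote by the same letters.

\begin{lemma}\label{lvan}
Suppose that for some variable $a$, none of the differences $\xi_a-\xi_{*_l}$ is an
integer. Then $H^i(\Sigma^m,\J_\xi)=0$ for all $i\geq0$.
\end{lemma}

\begin{proof}
The set $J=\{b:\xi_b-\xi_a\in\Z\}$ contains no marker. By \eqref{Zxi}, the ratios of
the generators of $\J_\xi$ involve only edges with $\xi_e\in\Z$. They are therefore
invariant under a common translation of the $t_b$, $b\in J$. Divide by one generator,
and use the coordinates $t_a$, $t_b-t_a$ $(b\in J\setminus\{a\})$ and $t_b$
$(b\notin J)$. The sheaf becomes the external product of a line bundle on $\Sigma$ and
a coherent sheaf on $\Sigma^{m-1}$. The line bundle has multipliers $1$ and
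$e^{-2\pi i((\alpha,\lambda)+c)}$, with $\alpha=\sum_{b\in J}\beta_b$ and $c\in G_0$.
It has degree zero and is nontrivial by \eqref{reg}, so it has no cohomology. Apply the
K\"unneth formula.
\end{proof}

Fix $x\in\C^m$. By the \emph{half-spaces of $x$} we mean the sets
$\{\xi:\xi_e\leq k\}$ for all edges $e$ and integers $k$ with $\ell_e(x)+kp\in\Lat$.

\begin{lemma}\label{lmono}
If every half-space of $x$ that contains $\xi^1$ also contains $\xi^0$, then
$\J_{\xi^1,x}\subset\J_{\xi^0,x}$.
\end{lemma}

\begin{proof}
Let $\xi$ be free and close to $\xi^1$. For small $\varepsilon>0$, the point
$\tilde\xi=\xi^0+\varepsilon(\xi-\xi^0)$ is free and close to $\xi^0$. Let
$\ell_e(x)+kp\in\Lat$ and $\xi_e<k$. Then $\xi^1_e\leq k$, hence $\xi^0_e\leq k$, and
so $\tilde\xi_e<k$. By \eqref{Zxi}, $Z_\xi/Z_{\tilde\xi}$ is holomorphic at $x$.
\end{proof}

Let $P\subset\R^A$ be a closed convex polyhedron on which the coordinates of the markers
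are constant. The hyperplanes $\xi_a-\xi_b\in\Z$ $(a,b\in A)$ cut it into bounded cells.
On an open cell $\sigma$ the sheaf $\J_\xi$ does not change, and we call it $\J_\sigma$.
It is contained in the sheaves of the faces of $\sigma$. The cellular boundary map and
summation therefore give a complex
\begin{equation}\label{cx}
0\to\bigoplus_{\dim\sigma=m}\J_\sigma\to\dots\to\bigoplus_{\dim\sigma=0}\J_\sigma
\to\J_P\to0,\qquad \J_P=\sum_{\xi\in P}\J_\xi .
\end{equation}

\begin{lemma}\label{lexact}
Suppose that any finitely many half-spaces of $x$, each of which meets $P$, have a common
point in $P$. Then \eqref{cx} is exact at $x$.
\end{lemma}

\begin{proof}
Let $P_\sigma$ be the intersection of $P$ with all half-spaces of $x$ that contain
$\sigma$. It is a convex subcomplex containing $\sigma$, and
$P_{\sigma_1}\subset P_\sigma$ for each face $\sigma_1$ of $\sigma$. By Lemma \ref{lmono},
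$\J_{\sigma,x}\subset\J_{\xi,x}$ for all $\xi\in P_\sigma$.

Let $\sum f_\sigma\sigma$ be a chain that maps to zero in \eqref{cx}, and take a finite
subcomplex containing its support. For each $e$, the integers $k$ whose half-spaces meet
this subcomplex are bounded below. So by hypothesis the $P_\sigma$ of its cells have a
common point, and hence a common vertex $v_0$. Since the $P_\sigma$ are contractible, we can
choose integral chains $h(\sigma)$ in $P_\sigma$, by induction on $\dim\sigma$, such that
\[
\partial h(\sigma)=\sigma-v_0\quad(\dim\sigma=0),\qquad
\partial h(\sigma)=\sigma-h(\partial\sigma)\quad(\dim\sigma>0).
\]
Then $\sum f_\sigma h(\sigma)$ belongs to the complex, and its boundary is
$\sum f_\sigma\sigma$.
\end{proof}

Lemma \ref{lvan} applies to every cell of positive dimension, and cohomology on the compact
space $\Sigma^m$ commutes with direct sums. So if the hypothesis of Lemma \ref{lexact} holds
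for all $x$, we get the partial fraction decomposition
\begin{equation}\label{pf}
H^0(\Sigma^m,\J_P)=\bigoplus_{\dim\sigma=0}H^0(\Sigma^m,\J_\sigma).
\end{equation}

\subsection{Proof of Theorem \ref{main}(i)}
Take $P=\R^m$, with all markers at $0$. A finite system of inequalities $\xi_e\leq k(e)$ has
a solution in $P$ unless $\sum k(e)<0$ along a simple closed oriented path of the graph with
the markers identified. For half-spaces of $x$, such a path would satisfy
$\sum\ell_e(x)+p\sum k(e)\in\Lat$. If it joins two different markers, this contradicts the
genericity of $z$. Otherwise it is a wheel $C$ and $\sum\ell_e=-\epsilon(C)$, which
contradicts \eqref{nonres}. So \eqref{pf} holds.

For the same reason, the half-spaces of $x$ containing any given $\xi\in\R^A$ have a common
point in $P$. Hence $\J_P=\E$ by Lemma \ref{lmono}. The cells of dimension zero are the
points $k\in\Z^m$, and
\[
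H^0(\Sigma^m,\J_k)=T^k\tilde F\Bigl(z,\lambda-2\eta\sum k_a\beta_a\Bigr).
\]
Summing \eqref{pf} over $\lambda\in O$ proves the claim. \qed

\subsection{Proof of Proposition \ref{ptens}}
Place the markers at $0\leq s_1<\dots<s_n\leq\frac12$ and take $P=[s_1,s_n]^m$. Near $P$ we
have $Z_\xi=\pm Z_w$, where $w$ orders the coordinates by size, so $\J_P\subset\J$. Only
half-spaces with $k\geq0$ meet $P$.

Given $x$, consider the components of the graph of edges vanishing at $x$. Put $\xi_a=s_l$ on
the component of $*_l$, and $\xi_a=s_1$ on components without a marker. This point of $P$ lies
in all half-spaces of $x$ with $k\geq0$, which are exactly those containing $0$. So \eqref{pf}
holds, and $\J_P=\J$ by Lemma \ref{lmono}.

The cells of dimension zero correspond to the decompositions $J_1\sqcup\dots\sqcup J_n$, where
$J_l=\{a:\xi_a=s_l\}$. The sheaf of such a cell is $U_{J_1,\dots,J_n}$ times the external
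product of the sheaves of admissible functions of $t_{J_l}$ for the single markers $*_l$.
Division by $U_{J_1,\dots,J_n}$ turns \eqref{mult} into the same condition for each $t_{J_l}$,
with $\lambda$ replaced by $\lambda-2\eta(\nu_1+\dots+\nu_{l-1})$. Apply the K\"unneth formula
to each summand of \eqref{pf}, and take $S_\beta$-invariants. \qed

\subsection{Proof of Proposition \ref{pres}}
Place the markers at $0$, and take the simplex $P=\{\xi_a\leq0,\ \sum\xi_a=-\frac12\}$. Then
$\J_P=\J^-$, and Lemma \ref{lvan} applies to all its cells.

Given $x$, let $J$ be the set of variables from which no oriented path of vanishing edges leads
to a marker. The points with $J=\emptyset$ are finite in number modulo $\Lat^m$, and have
representatives in $G^m$. If $J\neq\emptyset$, put $\xi_a=-1/(2|J|)$ on $J$ and $\xi_a=0$
elsewhere. This point of $P$ lies in all half-spaces of $x$ with $k\geq0$. So $\J^-_x=\J_x$ and
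\eqref{cx} is exact at $x$.

Replace the last term of \eqref{cx} by $\J$, placed in degree zero. The other terms have no
cohomology, so the zeroth hypercohomology is $H^0(\J)$. The homology sheaves have finite support,
so it is also $H^0(\J/\J^-)$. This proves (i).

For (ii), let $Z_{\tilde w}$ be a generator of $\J^-$. Among the variables that precede all
markers in $\tilde w$, let $a$ be the last in the ordering $w$. The poles of $Z_{\tilde w}/Z_w$
come from edges that are forward in $w$ and backward in $\tilde w$. No such edge starts at $a$.
Those that end at $a$ start at variables with larger radii. So there is no pole inside the circle
of $t_a$, and $\res_{x,w}(\phi Z_{\tilde w}/Z_w)=0$.

For the converse it suffices, by (i), to show that a nonzero $f\in\tilde F_\beta(z,\lambda)$ has a
nonzero residue at some point. Let $J$ be a final segment of the variables in some $w$, and let
$\phi$ be a holomorphic germ in $t_J$. Take the residue in $t_J$ alone of
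$\phi f/\prod_{a\prec b,\,b\in J}\zeta_{ab}$, the other variables being generic. The result $g$ is
meromorphic in the other variables, with poles only on hyperplanes $t_a=\mathrm{const}$ and
$t_a-t_b\in\Lat$. For $J=\emptyset$ we get $g=f$.

Choose $g\neq0$ with $J$ as large as possible, and suppose that some variables remain. A pole at
$t_a=\mathrm{const}$ would give a nonzero residue for $J\cup\{a\}$, so there is none. For generic
$t$, the function $g(t+(s,\dots,s))$ is then entire in $s$. Its multipliers are $1$ and
$e^{-2\pi i((\alpha,\lambda)+c)}$, with $\alpha=\sum_{a\notin J}\beta_a$ and $c\in G_0$. By
\eqref{reg} it vanishes, a contradiction. \qed

\subsection{Jackson sums}
Finally, the same lemmas give explicit cycles without any condition on $\im p$.

\begin{proposition}
In the setting of Theorem \ref{main}, suppose that $kp\notin G+\tau\Z$ for all integers $k\neq0$.
For $f\in E(z,\lambda)$ and $\lambda_0\in O$, the Jackson sum $\sum\Res T^kf$, taken over the
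$k\in\Z^m$ with $\lambda+2\eta\sum k_a\beta_a=\lambda_0$, is defined and has finitely many nonzero
terms. An element of $E(z)$ lies in $DE(z)$ if and only if all its Jackson sums vanish.
\end{proposition}

\begin{proof}
For $x\in G^m$, all half-spaces of $x$ have $k=0$. By Lemma \ref{lmono},
$\J_{\xi,x}=\J_{\varepsilon\xi,x}\subset\J_x$ for small $\varepsilon>0$, so $\Res$ is defined on
$E(z,\lambda)$. If $\xi\in\Z^m$ has a negative coordinate, this stalk lies in $\J^-_x$. So for
$f\in\tilde F(z,\lambda)$ only $k\in\N^m$ contribute. The sum is then finite, vanishes unless
$\lambda_0-\lambda\in2\eta Q_+$, and equals $\Res f$ for $\lambda_0=\lambda$. The sums are invariant
under the $T_a$. Both claims now follow from this triangularity, Theorem \ref{main}(i) and
Proposition \ref{pres}(i).
\end{proof}

\end{document}
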